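# Cube-Root Cutoff in the Non-Perturbative Response of a Driven Random-Matrix System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take Wigner's banded random matrix (WBRM) Hamiltonian, driven with amplitude $A$ and frequency $\Omega$. Linear response theory allows absorption only below the band frequency $\omega_{\rm cl}$. Cohen and Kottos found numerically that absorption persists above it once $A>A_{\rm prt}$, and defined a non-perturbative regime that reaches up to $\Omega\sim\omega_{\rm cl}A/A_{\rm prt}$. We prove, in the limit of large bandwidth, that the absorption is cut off much earlier, at $\Omega_c\sim\omega_{\rm cl}(A/A_{\rm prt})^{1/3}$. We solve the crossover exactly: for large $A$, the energy distribution after any number of cycles follows from a triangular system of linear equations, and for one cycle it is explicit. Well below $\Omega_c$, the limiting variance grows at least linearly for all numbers of cycles. Well above $\Omega_c$, heating takes at least $\exp[c(\Omega/\Omega_c)^{3/2}]$ cycles.

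---

A chaotic system heats up when one of its parameters is varied periodically. The underlying process is diffusion in energy, $\delta E^2=2D_Et$. Linear response theory (LRT) makes $D_E$ proportional to the power spectrum of the perturbation at the driving frequency. If this spectrum ends at $\omega_{\rm cl}$, then LRT gives $D_E=0$ for $\Omega>\omega_{\rm cl}$.

Cohen and Kottos [1] showed by simulation that the WBRM model violates this prediction for $A>A_{\rm prt}$. From the breakdown of first-order perturbation theory they obtained a non-perturbative regime with upper border $\Omega\sim\omega_{\rm cl}A/A_{\rm prt}$. That criterion does not say where the absorption ends, or what the line shape is.

The closest later work concerns a single pulse $+\epsilon$ followed by $-\epsilon$ [2,3]. A dephasing argument, supported by numerics, indicates there that the spreading becomes irreversible after a time $t_{\rm sdn}\propto\epsilon^{-1/3}$. The exponent $1/3$ is due to that work, which did not derive the scaling function or treat repeated cycles. A strong-field diffusion coefficient linear in the amplitude appears in [4,5]. The nonlinear response theory of [6] uses a second-order Magnus expansion and does not describe the heating stage. The known high-frequency theorems [7] require $\Omega$ to exceed the local strength of the drive, which here would mean $\Omega\gg\omega_{\rm cl}A/A_{\rm prt}$.

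After stating the results we proceed in five steps. **(1)** We take the limit of large bandwidth. **(2)** We solve the crossover. **(3)** We prove that diffusion persists below the cutoff. **(4)** We prove that heating is exponentially slow above it. **(5)** We discuss driving reversal, localization and the classical limit.

The model is
$$
\mathcal H=\mathbf E_0+A\sin(\Omega t)\,\mathbf B . \tag{1}
$$
Here $\mathbf E_0$ is diagonal with level spacing $\Delta$. The real symmetric matrix $\mathbf B$ has independent centered Gaussian entries of variance $\sigma^2$ for $0<|n-m|\le b$, and vanishes elsewhere. As in [1], $\hbar\omega_{\rm cl}=b\Delta$ and $A_{\rm prt}=\sqrt b\,\Delta/\sigma$. We set $\hbar=\omega_{\rm cl}=1$ and define
$$
a=\sqrt2\,\frac{A}{A_{\rm prt}},\qquad L=\frac a\Omega,\qquad \Theta=\frac{a}{\Omega^3},\qquad T=\frac{2\pi}{\Omega}. \tag{2}
$$
The normalized band profile $\mu(d\omega)$ is uniform on $[-1,1]$, with second moment $m_2=1/3$. The proofs apply equally to any even continuous profile on this interval. The letters $C,c$ denote positive constants that depend only on the profile, unless stated otherwise.

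The system starts in the level $E=0$. All distributions are ensemble averaged, and **the limit $b\to\infty$ is taken first**, at fixed $a$, $\Omega$ and $t$. We measure the response after $n$ cycles by
$$
\Phi_n=\frac{\delta E^2(nT)}{2D_*\,nT},\qquad D_*=\frac{16}{3\pi^2}\,m_2a . \tag{3}
$$
The normalization $D_*$ corresponds to half-cycles that add incoherently. The following functions appear in the results:
$$
\begin{gathered}
\rho(s)=\frac{\sqrt{4-s^2}}{2\pi},\qquad g_s=m_2\Theta\sqrt{4-s^2},\qquad I(u)=\int_0^u v^2\sin v\,dv,\\
\eta(g)=\int_0^\pi e^{-4gI(u)}\sin u\,du,\qquad \bar\eta(\Theta)=\frac3{32}\int_{-2}^2(4-s^2)\,\eta(g_s)\,ds .
\end{gathered} \tag{4}
$$
The function $\bar\eta$ decreases from $2$ to $0$. It is $O(\Theta^{-1/2})$ for large $\Theta$, because $I(u)\ge cu^4$ on $[0,\pi]$.

**Result I (the crossover).** *Let $a\to\infty$ with $\Theta$ and $n$ fixed. The energy $E$ at time $nT$ satisfies*
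$$
\big\langle e^{-i\lambda E/\Omega}\big\rangle\ \to\ \int_{-2}^2\rho(s)\,\chi_n(\lambda;g_s)\,ds , \tag{5}
$$
*locally uniformly in complex $\lambda$. Each $\chi_n(\cdot\,;g)$ is a characteristic function, obtained from Eq. (14) by finitely many quadratures. For one cycle,*
$$
\chi_1(\lambda;g)=e^{-4gI(\pi)}+\int_0^\pi 4gI'(u)\,e^{-4gI(u)}\,e^{-g\lambda^2(1+\cos u)}\,du . \tag{6}
$$
*In particular $\Phi_n$ has a limit $\Phi_n^\infty(\Theta)$, and $\Phi_1^\infty=1-\bar\eta/2$.*

**Result II (below the cutoff).** *Let $R_n(g)=-\partial_\lambda^2\chi_n(0;g)$. There is a constant $g_0$ such that for all $g\ge g_0$ and all $n\ge1$,*
$$
\big|R_n(g)-4ng+(4n-2)\,g\,\eta(g)\big|\le Cn\,g^2e^{-g}. \tag{7}
$$
*Consequently, with $C$ independent of $n$,*
$$
\Phi_n^\infty(\Theta)\ \ge\ 1-\Big(1-\frac1{2n}\Big)\bar\eta(\Theta)-C\,\Theta^{-4}. \tag{8}
$$
*For fixed $n$ and large $\Theta$, the two sides of (8) differ by $O(\Theta^{-4})$.*

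**Result III (above the cutoff).** *There is a constant $\Theta_0$ such that for $\Omega\le a$, $\Theta\le\Theta_0$ and all $n\ge1$,*
$$
\delta E(nT)\le C\sqrt L\,\big(1+n\,e^{-c\zeta}\big),\qquad 
\zeta=\min\Big\{\Omega,\ \sqrt{\Theta^{-1}\ln\Theta^{-1}}\Big\}\ge\Theta^{-1/2}. \tag{9}
$$

Result III needs no limit in $a$. It covers the whole part of the non-perturbative regime of [1] that lies well above $a^{1/3}$, and gives $\Phi_n\le C(n^{-1}+ne^{-2c\zeta})$ there.

Results II and III together locate the cutoff. Fix any $n$ larger than a suitable constant, and let $a$ be large. Then the highest frequency $\Omega\le a$ at which $\Phi_n\ge1/2$ lies between $c\,a^{1/3}$ and $C(\ln n)^{2/3}a^{1/3}$.

**(1)** Let $S(t)=e^{i\mathbf E_0t}\mathbf Be^{-i\mathbf E_0t}/(\sigma\sqrt{2b})$. The interaction-picture propagator $U$ is the ordered exponential of $-ia\sin(\Omega t)S(t)$. The left side of (5) is the averaged diagonal element of $U_\lambda^\dagger U$, where $U_\lambda$ has $S(t+\lambda/\Omega)$ in place of $S(t)$.

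Expand both propagators and apply Wick's theorem. A pairing of $2k$ factors is of order $b^{v-k}$, where $v\le k$ counts the free level indices. Only non-crossing pairings reach $v=k$. In the limit each pair contributes $\gamma(t-t')$, where
$$\gamma(t)=\int e^{i\omega t}\mu(d\omega).$$
At fixed $a$, $\Omega$ and $t$, the total contribution of order $2k$ is at most ${\rm const}^k(2k-1)!!/(2k)!$. This bound is uniform in $b$ and in bounded complex $\lambda$. The limit may therefore be taken term by term, and all moments of $E$ converge.

Sums over non-crossing pairings have a standard operator representation [8]. On the full Fock space over $L^2(\mu)$, define $\ell(f)\psi=f\otimes\psi$, and let $N$ multiply a $k$-particle function by $\omega_1+\dots+\omega_k$. The limiting dynamics starts in the vacuum and is generated by
$$
\mathcal H=N+a\sin(\Omega t)\,S,\qquad S=\ell(1)+\ell(1)^\dagger . \tag{10}
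$$
The energy is $N$, and from now on $S(t)=e^{iNt}Se^{-iNt}$. The vacuum expectation $\tau$ is a trace on the algebra generated by the $S(t)$. The operator $S$ has spectral density $\rho$, so that
$$G(y)\equiv\tau(e^{-iyS})=J_1(2y)/y .$$

**(2)** Introduce the *height* $\xi=1-\cos\Omega t\in[0,2]$, for which $a\sin(\Omega t)\,dt=L\,d\xi$. We call the $j$th half-period *leg* $j$. Along it $\xi$ moves in the direction $\nu_j=(-1)^{j-1}$ and carries the *label* $\theta_j(\xi)=\Omega t$. The operator $U_\lambda^\dagger$ runs through the same legs backward. We number those legs $-j$, with $\nu_{-j}=-\nu_j$ and $\theta_{-j}=\theta_j+\lambda$.

A *contour* $\mathcal C$ is a finite succession of legs with continuous labels that starts and ends at the same height. Its first and last legs may be incomplete. We write
$$U_{\mathcal C}=\mathcal P\exp\Big[-iL\int_{\mathcal C}S(\theta/\Omega)\,d\xi\Big].$$
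The next lemma is a weak-coupling limit in the manner of Davies [9]. The limiting diagrams are those of free unitary Brownian motions [10] driven by a common noise.

**Lemma.** *For continuous $f$, as $a\to\infty$ at fixed $\Theta$,*
$$
\tau\big[f(S)U_{\mathcal C}\big]\to\int\rho(s)f(s)F_{\mathcal C}(g_s)\,ds , \tag{11}
$$
$$
F_{\mathcal C}(g)=e^{-\frac g2\int_{\mathcal C}\theta^2|d\xi|}\sum_{\rm diagrams}\int\prod_{\rm arcs}\big[-g\,\nu_p\nu_q\,\theta_p(\xi)\theta_q(\xi)\,d\xi\big]. \tag{12}
$$
*A diagram is a set of non-crossing arcs. Each arc joins two points of equal height on different legs $p,q$. The convergence is locally uniform in complex $\lambda$.*

*Proof.* In this proof, constants may depend on $\mathcal C$, $f$, $\Theta$ and a bound on $|\lambda|$. Write $S(t)=\gamma(t)S+S'(t)$. The semicircular family $S'$ is free from $S$, and its covariance is
$$\gamma(t-t')-\gamma(t)\gamma(t')=m_2tt'+O(|t|^4+|t'|^4).$$

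Expand $U_{\mathcal C}$ in $S'$, keeping $S$ to all orders. The ends of $k$ non-crossing arcs cut the contour into segments. The segments directly beneath an arc form its *face*, and the remaining ones form the outer face. By freeness [8], each pairing contributes the product of its covariances, times one trace per face of the $S$-dependent factors in that face.

An inner face gives $G(y+z)$, where
$$y=L\int d\xi,\qquad z=L\int[\gamma(\theta/\Omega)-1]\,d\xi,$$
both integrals being taken over the face. The sum of $|z|$ over all faces is bounded, since $L/\Omega^2=\Theta$. Because the contour returns to its initial height, the outer face gives
$$\int\rho(s)f(s)\exp\Big[is\sum y-isz_{\rm out}\Big]ds,$$
with the sum running over the inner faces.

For each arc, keep the position of its earlier end and the leg of its later end. Trade the position of the later end for the variable $y$ of its face. This change of variables is triangular, with Jacobian $1/L$ per arc. The weight of an arc then tends to $-m_2\Theta\,\nu_p\nu_q\theta_p\theta_q\,d\xi\,dy$.

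We have $|G(y+z)|\le Ce^{3|z|}(1+|y|)^{-3/2}$, which is integrable in $y$. There are at most $4^k$ pairings, and the earlier ends are ordered along the contour. The terms with $k$ arcs are therefore dominated by $C^{k+1}/k!$, uniformly in $L$. Dominated convergence applies.

In the limit, the two ends of an arc have equal height. If they lie on different legs, $y$ is unrestricted. If they lie on the same leg, they merge. In that case $\nu y>0$ and $z\to0$, and configurations with further arcs underneath have measure zero. The $y$ integrals factorize, and the two cases give
$$
\int_{\mathbb R}G(y+z)e^{isy}dy=2\pi\rho(s)e^{-isz},\qquad 
\int_{\nu y>0}G(y)e^{isy}dy=\pi\rho(s)+\frac{i\nu s}2 . \tag{13}
$$
Since $2\pi\rho(s)m_2\Theta=g_s$, arcs of the first kind acquire the weights in (12). Arcs of the second kind may be inserted anywhere, and they sum to
$$\exp\Big[-\frac{g_s}2\int\theta^2|d\xi|-\frac{is}2m_2\Theta\int\theta^2d\xi\Big].$$
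The phase is canceled by the product of all the factors $e^{-isz}$, because $\sum z\to-\frac12m_2\Theta\int\theta^2d\xi$. ∎

The function $f$ is arbitrary and $F_{\mathcal C}$ is entire in $g$. Exact properties of $U_{\mathcal C}$ therefore pass to each value of $g$ separately. We need four facts.

- (a) Adding a real constant to all labels leaves $F$ unchanged. Indeed, conjugation with $e^{iN\,{\rm const}/\Omega}$ produces this shift, and it changes $f(S)$ by $o(1)$ in norm.
- (b) A piece of contour that is immediately retraced with the same labels cancels, by unitarity.
- (c) For $f\ge0$, the kernel $\tau[f(S)U_\lambda U_{\lambda'}^\dagger]$ is positive. Hence the function $\chi_n$ defined by $\mathcal C=(-2n,\dots,-1,1,\dots,2n)$ is a characteristic function, and $R_n\ge0$.
- (d) Reversing the contour leaves $F$ unchanged, as is seen from (12).

The Lemma and (c) prove (5).

Let $F_{pq}(\xi)$ belong to the contour that runs from height $\xi$ on leg $q$ to the same height on leg $p>q$. Write $\theta_{pq}=\theta_p-\theta_q$, and let a dot denote $\nu_p\partial_\xi$, the derivative along the last leg. Then
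$$
\dot F_{pq}=-\frac g2\,\theta_{pq}^2F_{pq}-g\,\nu_p\theta_{pq}\sum_{q<r<p}\nu_r\theta_{rq}\,F_{pr}F_{rq}. \tag{14}
$$

To derive this, use (a) to subtract the number $\theta_q(\xi)$ from all labels, and then displace both ends by $d\xi$. The label vanishes at the end on leg $q$, so that end contributes $o(d\xi)$. At the other end, the prefactor in (12) gives the first term of (14). A new arc may also join the added piece to an intermediate leg $r$. No other arc can cross it, so the remaining diagrams factorize into $F_{pr}F_{rq}$. This gives the second term.

At the start of leg $p$, $F_{pq}$ equals the corresponding function for the preceding leg, with $F_{qq}=1$. The sum in (14) involves only shorter contours. Each equation is thus linear with a known source, and $\chi_n=F_{2n,-2n}(0)$ follows by quadratures.

For one cycle put $\xi=1+\cos u$, so that $\theta_{21}=2u$. Substitution in (14) verifies that
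$$
F_{21}=e^{-2gI(u)},\qquad F_{1,-1}=e^{-g\lambda^2\xi/2},\qquad F_{2,-1}=F_{1,-2}=F_{21}F_{1,-1}.
$$
The last equation of the system is
$$\dot F_{2,-2}=-\tfrac12g\lambda^2F_{2,-2}+g\lambda^2F_{21}^2F_{1,-1},\qquad F_{2,-2}(2)=e^{-g\lambda^2}.$$
Solving it and integrating once by parts gives (6), and hence $R_1=2g(2-\eta)$. Finally, (3) and (5) give
$$
\Phi_n^\infty=\frac3{32}\int_{-2}^2(4-s^2)\,\frac{R_n(g_s)}{4ng_s}\,ds . \tag{15}
$$
This completes the proof of Result I.

Equation (6) has a simple reading. After the turning point the system retraces its motion, and this echo is destroyed at the rate $4gI'(u)$. The part that has not been retraced leaves a Gaussian spread. The first term of (6) is the weight of a complete echo.

**(3)** We now show that for large $g$ only neighboring legs interfere appreciably, however many cycles there are. For $i>j\ge1$ put $h_{ij}=h_{ji}=F_{ij}$ and $l=i-j$, and let $h_{jj}=1$. Note that $0\le\theta_{ij}\le2\pi l$.

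For neighboring legs, $h_{k+1,k}=e^{-2gI(u)}$, where $u=\theta_{k+1,k}/2$. Define
$$r_k=h_{k+1,k}^{1/2},\qquad Q_{ij}=r_jr_{j+1}\cdots r_{i-1}.$$
At a given height, consecutive turning points have $u$ and $\pi-u$. Since $I(u)+I(\pi-u)\ge2(\pi-2)>2$, we get $Q_{ij}\le e^{-g(l-1)}$. In addition,
$$Q_{ik}Q_{kj}=Q_{ij},\qquad |\dot Q_{ij}/Q_{ij}|\le\frac g4\sum_k\theta_{k+1,k}^2\le\frac g4\theta_{ij}^2 .$$

We claim that $|h_{ij}|\le c_lQ_{ij}$, where $c_1=1$ and $c_l=4\sum_{m=1}^{l-1}c_mc_{l-m}$. This is clear for $l=1$. Suppose it holds for smaller separations. By (14), the ratio $h_{ij}/Q_{ij}$ is damped at a rate of at least $\frac g4\theta_{ij}^2$, and its source is at most $\frac g4\theta_{ij}^2c_l$ in modulus. At the start of leg $i$ we have $r_{i-1}=1$, so the ratio starts with modulus at most $c_{l-1}\le c_l$. It therefore stays below $c_l$, which proves the claim.

The $c_l$ are $4^{l-1}$ times Catalan numbers, so $c_l\le16^{l-1}$. With $\varepsilon=16e^{-g}$ we obtain
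$$
|h_{ij}|\le\varepsilon^{\,l-1},\qquad |h_{ik}h_{kj}|\le\varepsilon^{\,l-1}\quad(j<k<i). \tag{16}
$$

Next put $K_{ij}=F_{i,-j}$. Facts (a), (b) and (d) give $F_{-j,-i}=h_{ij}$, $K_{ij}(0)=h_{ij}$ and $K_{ij}(\lambda)=K_{ji}(-\lambda)$. Equation (14) becomes
$$
\dot K_{ij}=-\frac g2(\theta_{ij}-\lambda)^2K_{ij}-g\nu_i(\theta_{ij}-\lambda)\Big[\sum_{k<i}\nu_k(\theta_{kj}-\lambda)h_{ik}K_{kj}-\sum_{k<j}\nu_k\theta_{kj}h_{jk}K_{ik}\Big],
$$
where the sums start at $k=1$.

The matrix $\Gamma_{ij}=\partial_\lambda K_{ij}|_{\lambda=0}$ is antisymmetric. The running variance $R=-\partial_\lambda^2K_{ii}|_{\lambda=0}$ is continuous from one leg to the next. Expanding in $\lambda$ gives, on leg $i$,
$$
\dot R=g+2g\sum_{k<i}\nu_i\nu_k\,h_{ik}\big(h_{ik}-2\theta_{ik}\Gamma_{ik}\big), \tag{17}
$$
and, for $i>j$,
$$
\dot\Gamma_{ij}=-\frac g2\theta_{ij}^2\Gamma_{ij}-g\nu_i\theta_{ij}\Big[\sum_{k<i}\nu_k\theta_{kj}h_{ik}\Gamma_{kj}-\sum_{k<j}\nu_k\theta_{kj}h_{jk}\Gamma_{ik}\Big]+J_{ij}. \tag{18}
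$$
The source term is
$$
J_{ij}=g\theta_{ij}(1+\nu_i\nu_j)h_{ij}+g\nu_i\sum_{j<k<i}\nu_k(\theta_{kj}+\theta_{ij})h_{ik}h_{kj}+g\nu_i\theta_{ij}\sum_{k<j}\nu_kh_{ik}h_{jk}.
$$
For $l=1$ its first term vanishes and its first sum is empty. Hence (16) gives $|J_{ij}|\le Cg\varepsilon$ for all $i>j$, once $g$ is large.

We bound $\Gamma$ in the norm
$$\|\Gamma\|=\max_{2n\ge i>j}\ \sup_\xi\ 10^{-(i-j)}|\Gamma_{ij}| ,$$
which is finite. We use an elementary fact. If $\dot y=-\frac g2\theta^2y+z$ along a leg, and $|z|\le\alpha g\theta^2+\beta$, then $|y|\le|y_{\rm start}|+2\alpha+2\beta$. Apply it to (18). In units of $10^l\|\Gamma\|$, the contributions other than $J$ are as follows.

- The initial value $\Gamma_{i-1,j}$ contributes at most $1/10$.
- For $j<k<i$ we have $\theta_{kj}\le\theta_{ij}$. These terms have $\alpha\le\sum_{m\ge1}\varepsilon^{m-1}10^{-m}\le1/9$.
- The terms $k<j$ of the first sum, and $k\le j-2$ of the second, contain an $h$ whose indices differ by at least two. By (16) they add up to at most $C\varepsilon g\theta_{ij}\le C\varepsilon g(1+\theta_{ij}^2)$. They contribute $O(g\varepsilon)$.
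- The term $k=j-1$ of the second sum is at most $20g\theta_{ij}\,u\,e^{-2gI(u)}$, where $2u=\theta_{j,j-1}$. If $u>\pi/2$, the exponential is below $\varepsilon$ and the previous estimate applies. If $u\le\pi/2$, then $\theta_{ij}\ge\pi$, and $I(u)\ge cu^4$ gives $\alpha\le Cg^{-1/4}$.

Collecting the terms,
$$
\|\Gamma\|\le\Big(\frac1{10}+\frac29+Cg^{-1/4}\Big)\|\Gamma\|+Cg\varepsilon .
$$
For $g\ge g_0$ this implies $\|\Gamma\|\le Cg\varepsilon$, independently of $n$. Equation (17) now reads
$$\dot R=g-2g\,h_{i,i-1}^2+O(g^2e^{-g}),$$
where the second term is absent on the first leg. Each leg has length $2$, and $\int h_{i,i-1}^2|d\xi|=\eta(g)$. Summing over the $2n$ legs proves (7).

Insert (7) in (15). The region $g_s<g_0$ has weight $O(\Theta^{-4})$ in that integral, and there we use $R_n\ge0$. The error term of (7) also integrates to $O(\Theta^{-4})$. This proves (8). For fixed $n$, the ratio $R_n/g$ is bounded on $g\le g_0$, which gives the matching upper bound. Result II is proved.

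**(4)** The drive in (10) has norm $2a$, which exceeds $\Omega$. In the frame that rotates with the drive, however, the perturbation turns out to be only of size $w=\sqrt L\ge1$. To show this we use Kato's smoothing method [11].

Let $P=1-\ell(1)\ell(1)^\dagger$. Sort the Fock states by their number of leading factors equal to the constant function. In this decomposition $S$ is the hopping matrix of a half-line, and $P$ projects on the end site. Plancherel's theorem and $\max\rho=1/\pi$ give
$$
\int\|Pe^{-iXS}\psi\|^2dX\le2\|\psi\|^2,\qquad Pe^{-iXS}P=G(X)P . \tag{19}
$$
Convolution with the restriction of $G$ to $X>0$ has norm at most one in $L^2$. This is because its Fourier transform is, up to a phase, the Stieltjes transform of $\rho$.

For real $z$ with $|z|\le2$,
$$
S_z\equiv e^{zN}Se^{-zN}=\gamma_z\big[S+P\ell(f_+)+\ell(f_-)^\dagger P\big].
$$
Here $\gamma_z=\int e^{z\omega}\mu(d\omega)\in[1,e^2]$. The functions $f_\pm=e^{\pm z\omega}/\gamma_z-1$ are orthogonal to $1$ and have norm at most $C|z|$.

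Let $\psi(X)$ evolve under the operator in square brackets for $0\le X\le X_1$. Put
$$m=\sup\|\psi(X)\|,\qquad p=\|P\psi\|_{L^2[0,X_1]},\qquad \alpha=\sqrt{X_1}\,\max\|f_\pm\| .$$
Duhamel's formula, together with (19) and its dual, gives
$$
m\le\|\psi(0)\|+\sqrt2\,\alpha m+\alpha p,\qquad p\le\sqrt2\,\|\psi(0)\|+\alpha m+\sqrt2\,\alpha p .
$$
For $\alpha\le1/5$, adding the two inequalities yields $m\le5\|\psi(0)\|$. We iterate over intervals of length $c/z^2$. Negative $X$ is treated in the same way, and an imaginary part of $z$ acts by unitary conjugation. Hence
$$
\|e^{-iXS_z}\|\le5\,e^{C({\rm Re}\,z)^2|X|},\qquad |{\rm Re}\,z|\le2 . \tag{20}
$$

Now pass to the rotating frame with $e^{iXS}$, where $X=L\xi(t)\le2w^2$. The two frames coincide at the times $nT$. The Hamiltonian becomes $N+W(t)$, where $W=e^{iXS}Ne^{-iXS}-N$ has period $T$. Define the submultiplicative norms
$$\|O\|_\kappa=\sup_t\ \sup_{|{\rm Re}\,z|\le\kappa}\|e^{zN}O(t)e^{-zN}\| .$$
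Cauchy's estimate gives $\|[N,O]\|_{\kappa-\beta}\le\|O\|_\kappa/\beta$.

We have $e^{zN}We^{-zN}=e^{iXS_z}\,\partial_ze^{-iXS_z}$. Applying Cauchy's estimate to (20) on a circle of radius $1/w$, we find
$$
\|W\|_\kappa\le Cw\,e^{C\kappa^2w^2},\qquad 0\le\kappa\le1 . \tag{21}
$$
Choose $\kappa=\min\{1,\ c_1w^{-1}\sqrt{\ln\Theta^{-1}}\}$, with $c_1$ so small that $\|W\|_\kappa\le Cw\Theta^{-1/8}$. For small $\Theta$ we have $\kappa\ge1/w$. Note also that $T=2\pi\Theta^{1/2}/w$ and $\kappa\Omega\ge c\zeta$.

It remains to carry out an averaging iteration of the kind used in [7]. Write the Hamiltonian as $N+M+V(t)$, with $M$ constant and $V$ of zero mean. The operator $Y(t)=\int_0^tV\,dt'$ is periodic and vanishes at the times $nT$. Transforming with $e^{iY}$ gives the Hamiltonian $N+M+Z(t)$, where
$$
Z=\int_0^1e^{isY}\,i\,[Y,\,N+M+sV]\,e^{-isY}ds .
$$
If $d=\|M\|_{\kappa'}$ and $v=\|V\|_{\kappa'}$, then
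$$
\|Z\|_{\kappa'-\beta}\le e^{2Tv}\,Tv\,(\beta^{-1}+2d+2v). \tag{22}
$$
We add the mean of $Z$ to $M$, take the rest as the new $V$, and repeat.

In the first step choose $\beta=\kappa/2$. For small $\Theta$, (22) gives $\|Z\|_{\kappa/2}\le Cw\Theta^{1/4}\le w$, so the new $v$ is at most $2w$.

In all later steps choose $\beta=16T$. As long as $T(d+v)\le C\Theta^{3/8}$, (22) bounds $Z$ by $v/4$, so that $v$ is at least halved. The increments of $M$, including the first one, then add up to at most $2w$. This preserves the assumed bound on $T(d+v)$.

After $J=\lfloor\kappa/(64T)\rfloor$ such steps we have
$$
\|M\|\le\|W\|_0+2w\le Cw,\qquad \|V\|_{\kappa/4}\le2w\,2^{-J},\qquad \|[N+M,V]\|\le Cw^2\,2^{-J}.
$$
In the final frame, the Heisenberg derivative of $N+M$ is $i[V,N+M]$. The initial state is annihilated by $N$, and all frames agree at the times $nT$. Therefore
$$
\delta E(nT)=\|N\psi(nT)\|\le2\|M\|+CnTw^2\,2^{-J}\le Cw\,(1+n2^{-J}).
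$$
Since $J\ge c\zeta-1$, this proves Result III.

**(5)** The Lemma does not depend on the waveform, so it also solves the driving-reversal problem of [2,3]. Let the normalized amplitude be $+a$ for a time $t_0$, and then $-a$ for a time $t'\le t_0$. With only two legs, (18) gives $\Gamma_{21}=0$. For $a\to\infty$ at fixed $at_0^3$ and $t'/t_0$, Eq. (17) yields
$$
\delta E^2\simeq\frac{m_2a}{2\pi}\int_{-2}^2(4-s^2)\Big[t_0+t'-2\int_0^{t'}e^{-\frac43m_2a\sqrt{4-s^2}\,v^3}dv\Big]ds . \tag{23}
$$
This is the large-$b$ scaling function behind the $\epsilon^{1/3}T$ data collapse reported in [2]. The cubic exponent is analogous to the decay of a spin echo by diffusion in a field gradient [12].

The results also restrict the formula $D_E\propto D_0/\sqrt{v_{\rm PR}}$ proposed in [1]. In our units it gives $D_E\sim(a\Omega)^{3/2}$, which is of order $a^2$ at $\Omega\sim a^{1/3}$. By Result I, the spreading rate over any fixed number of cycles is only of order $a$ there.

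Several questions remain outside these results.

- Taking $b\to\infty$ first removes dynamical localization. We have not estimated how large $b$ must be for a given $a$ and $n$.
- In Results I and II, the limit $a\to\infty$ precedes large $n$. The components with $g_s<g_0$, which for large $\Theta$ lie at the edges of the spectrum of $S$, are bounded only from below uniformly in $n$.
- Result III is an upper bound on heating. We do not claim that its exponent is optimal.
- The proofs use the independence of the matrix elements. They do not apply to Hamiltonians with a classical limit, for which simulations show close agreement with the classical response [13].

To conclude, the non-perturbative absorption of the WBRM model extends arbitrarily far beyond the LRT cutoff as the amplitude grows. It is controlled by the single parameter $\Theta\propto A/\Omega^3$, and its line shape is given by (5), (14) and (15). Between $\omega_{\rm cl}(A/A_{\rm prt})^{1/3}$ and $\omega_{\rm cl}A/A_{\rm prt}$, first-order perturbation theory fails, yet the system does not heat for exponentially long times.
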